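\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\jg}{\mathcal{J}_G}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{The Gorenstein Locus of a Binomial Edge Ideal}
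\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every graph, we determine the primes at which its binomial edge ideal is Gorenstein. If the ideal is Cohen--Macaulay, these are exactly the primes at which it is a complete intersection. We also classify the connected graphs whose binomial edge ideal is quasi-Gorenstein, nearly Gorenstein or almost Gorenstein. The proofs are characteristic free.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

The aim of this paper is to decide which localizations of a binomial edge ideal are Gorenstein. Let $G$ be a simple graph on $[n]$, let $K$ be a field, and put $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$ and $f_{ij}=x_iy_j-x_jy_i$. Following Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and Ohtani \cite{O}, we consider
\[
\jg=(f_{ij}\mid \{i,j\}\in E(G)),\qquad R=S/\jg .
\]
Several properties of $R$ close to the Gorenstein property have been investigated:
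\begin{itemize}
\item Cohen--Macaulayness, which is now known to be equivalent to the combinatorial condition that $G$ is accessible \cite{BMS};
\item the complete intersection and licci properties \cite{R,ERT};
\item the level and pseudo-Gorenstein properties \cite{RS}.
\end{itemize}
Gonz\'alez-Mart\'inez \cite{GM} proved that if $G$ is connected and $R$ is Gorenstein, then $G$ is a path. The case of closed graphs is due to Ene, Herzog and Hibi \cite{EHH}. This theorem concerns one local ring of $R$, the one at the homogeneous maximal ideal $\mm$. We treat all of them.

Let $\pp\supseteq\jg$ be a prime. Let $p=(p_1,\ldots,p_n)$, where $p_i$ is the image of $(x_i,y_i)$ in $\kappa(\pp)^2$. An \emph{anchor} is a connected component of the subgraph induced on $\{i\mid p_i\neq0\}$. The vectors of an anchor span a line, its \emph{slope}. A vertex $i$ with $p_i=0$ is \emph{dead} if it is adjacent to two anchors of different slopes, and \emph{live} otherwise. The \emph{local graph} $G_p$ is the simple graph obtained from $G$ by deleting the dead vertices, contracting each anchor to a vertex, and deleting every edge between two live vertices that are adjacent to a common anchor.

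Consider a graph whose vertices are anchors and live vertices. A cycle in it is \emph{monochromatic} if it does not contain two anchors of different slopes. The graph is \emph{thin} if its live vertices have degree at most two and it has no monochromatic cycle. In Definition \ref{def:main} we read off from $G_p$ a second graph $\Phi_p$, a set of \emph{twisted} edges, and a polytopal complex $\Delta_p$. Our main result has no hypothesis on $G$, $K$ or $\pp$.

\begin{theoremx}\label{A}
The ring $R_\pp$ is Gorenstein if and only if $\Phi_p$ is thin, the twisted edges are pairwise disjoint, and $\Delta_p$ is a homology sphere over $K$.
\end{theoremx}

The topological condition cannot be avoided. Every flag complex that is not a cone occurs as some $\Delta_p$, and the Gorenstein locus can depend on the characteristic (Example \ref{ex:flag}). For Cohen--Macaulay binomial edge ideals, however, the rigidity found in \cite{GM} holds at every prime.

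\begin{theoremx}\label{B}
Assume that $R$ is Cohen--Macaulay, or that $\pp$ contains $f_{ij}$ for all $i,j\in[n]$. The following are equivalent:
\begin{enumerate}
\item $R_\pp$ is quasi-Gorenstein;
\item $R_\pp$ is Gorenstein;
\item $R_\pp$ is a complete intersection;
\item $G_p$ is thin.
\end{enumerate}
\end{theoremx}

Here ``Cohen--Macaulay'' cannot be weakened to ``unmixed'' (Example \ref{ex:unmixed}). For $\pp=\mm$ we have $G_p=G$, and (4) says that $G$ is a disjoint union of paths. So this case of (2)$\Rightarrow$(4) is the theorem of \cite{GM}. We also settle the usual weakenings of its hypothesis.

\begin{theoremx}\label{C}
Let $G$ be connected. Then $R$ is
\begin{enumerate}
\item quasi-Gorenstein if and only if $G$ is a path;
\item Gorenstein at all primes other than $\mm$ if and only if $G$ is a path or is complete;
\item nearly Gorenstein if and only if $G$ is a path or a triangle;
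\item an almost Gorenstein graded ring if and only if $G$ is a path or is complete.
\end{enumerate}
\end{theoremx}

The proof in \cite{GM} uses $F$-pure thresholds and bounds on regularity. Ours starts from a standard map in linkage theory \cite{PS}. On the quasi-Gorenstein locus of an ideal of height $h$, the points where $h$ given elements fail to generate the ideal are locally cut out by one equation. For example, the edges of a spanning tree generate $\jg$ at every nonzero point of the plane $\{(v,\ldots,v)\mid v\in K^2\}$. If $R$ is quasi-Gorenstein, they must therefore generate it at the origin. This already gives Theorem \ref{C}(1). Most of the work lies in the points with several slopes.

\section{Background}

This section fixes terminology and states the outside results that we use.

Let $J$ be an ideal of height $h$ in a regular local ring $B$. The ring $B/J$ is \emph{quasi-Gorenstein} if its canonical module $\Ext^h_B(B/J,B)$ is isomorphic to $B/J$. It is then unmixed and satisfies $(S_2)$, but it need not be Cohen--Macaulay. A standard graded ring is quasi-Gorenstein if it is so at its homogeneous maximal ideal.

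Now let $R$ be Cohen--Macaulay, with canonical module $\omega$ and $a$-invariant $a$. It is \emph{nearly Gorenstein} if the trace of $\omega$ contains $\mm$; this trace defines the non-Gorenstein locus \cite{HHS}. It is an \emph{almost Gorenstein graded ring} if there is a graded exact sequence $0\to R\to\omega(-a)\to C\to0$ in which the minimal number of generators of $C$ equals its multiplicity. If $C\ne0$, then $C$ is Cohen--Macaulay of dimension $\dim R-1$ \cite{GTT}.

\begin{remark}
Let $L$ be an algebraic closure of $\kappa(\pp)$. The localization of $S\otimes_KL$ at the point $p\in(L^2)^n$ is faithfully flat over $S_\pp$. This extension preserves heights and minimal numbers of generators, and it commutes with $\Ext$. So it affects none of the conditions in Theorems \ref{A} and \ref{B}. Until the proof of Theorem \ref{C}, \emph{we assume that $K$ is algebraically closed}, and we work with closed points of $X=V(\jg)\subseteq(K^2)^n$. A point is \emph{good} if its local ring is quasi-Gorenstein. It is a \emph{c.i.\ point} if its local ring is a complete intersection.
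\end{remark}

For $T\subseteq[n]$, let $c(T)$ be the number of components of $G-T$. For $t\in T$, let $N_T(t)$ be the set of these components that are adjacent to $t$. We call $T$ a \emph{cut set} if $|N_T(t)|\ge2$ for all $t\in T$. Let $X_T\subseteq X$ be the set of points that vanish on $T$ and whose vectors span at most a line on each component of $G-T$.

\begin{theorem}[{\cite[Sections 2 and 3]{HHHKR}}]\label{thm:components}
The ideal $\jg$ is radical. Each $X_T$ is irreducible of codimension $n+|T|-c(T)$ in $(K^2)^n$. The irreducible components of $X$ are the $X_T$ with $T$ a cut set.
\end{theorem}

Let $\Pi$ be a join of points and squares. Its toric ring $K[\Pi]$ has one variable for each vertex, and one relation for each square, equating the products along the two diagonals. A subcomplex $\Delta$ of the face complex of $\Pi$ has a \emph{toric face ring} $K[\Delta]$. It is the quotient of $K[\Pi]$ by the monomials supported on no face of $\Delta$. These quotients are exactly the quotients by proper radical monomial ideals, and sums of such ideals are radical \cite[Section 2]{IR}. Without squares, $K[\Delta]$ is a Stanley--Reisner ring.

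We call $\Delta$ a \emph{homology sphere over $K$} if, in a triangulation, the link of every face, including the empty face, has the reduced $K$-homology of a sphere of its dimension. This includes $\Delta=\{\emptyset\}$.

\begin{theorem}[\cite{IR,OY}]\label{thm:toric}
Suppose that no vertex lies in all maximal faces of $\Delta$. Then $K[\Delta]$ is Gorenstein if and only if $\Delta$ is a homology sphere over $K$.
\end{theorem}

Indeed, under this hypothesis the criterion of Ichim and R\"omer \cite{IR} shows that $K[\Delta]$ is Gorenstein if and only if it is Gorenstein*, that is, Gorenstein with canonical module generated in multidegree zero. The latter property depends only on the underlying space \cite[Corollary 1.2]{OY}. For simplicial complexes it characterizes homology spheres \cite[Section 5.6]{BH}.

\begin{theorem}[\cite{TY}]\label{thm:TY}
Let $\Delta$ be a connected simplicial complex of dimension at least two. If the Stanley--Reisner ring of the link of every vertex is a complete intersection, then so is $K[\Delta]$.
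\end{theorem}

\section{Generators of ideals on the quasi-Gorenstein locus}

In this section $J$ is an ideal in a polynomial ring $B$ over $K$, and $Y=\Spec B/J$. The good points form an open subset of $Y$ on which the height of $J$ is locally constant. Fix $h$ and put $\omega=\Ext^h_B(B/J,B)$. This module is invertible near each good point where $J$ has height $h$.

Let $F$ be a sequence of $h$ elements of $J$. Lift $B/(F)\to B/J$ to a map from the Koszul complex of $F$ to a free resolution of $B/J$. Dualizing gives a natural map $\omega\to B/(F)$. We denote its composite with $B/(F)\to B/J$ by
\[
\theta_F\colon\omega\longrightarrow B/J .
\]

\begin{lemma}\label{lem:theta}
Let $q\in Y$ be a point where $J$ has height $h$. Then $F$ generates $J$ at $q$ if and only if $\theta_F$ is surjective at $q$. In that case $\theta_F$ is an isomorphism at $q$.
\end{lemma}
\begin{proof}
Since $J$ kills $\omega$, the image of $\omega$ in $B/(F)$ lies in $((F):J)/(F)$. If $\theta_F$ is surjective at $q$, then $(F):J$ contains a unit at $q$. Conversely, if $F$ generates $J$ at $q$, then it is a regular sequence there, and its Koszul complex is a resolution.
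\end{proof}

\begin{proposition}\label{prop:plane}
Let $\varphi\colon\mathbb A^2\to Y$ be a morphism whose image consists of good points where $J$ has height $h$. If $F$ generates $J$ at $\varphi(v)$ for all $v\neq0$, then it generates $J$ at $\varphi(0)$.
\end{proposition}
\begin{proof}
The pullback of $\theta_F$ is a map of line bundles on $\mathbb A^2$. Its zero set cannot be a single point.
\end{proof}

\begin{proposition}\label{prop:degree}
Give each variable degree $0$ or $1$, and suppose that $J$ is homogeneous. Let $Z$ be a connected set of good points on which the variables of degree $1$ vanish. If $q\in Z$ and $J$ is generated at $q$ by a regular sequence of homogeneous polynomials $g_1,\ldots,g_h$, then $\sum\deg g_i$ depends only on $Z$.
\end{proposition}
\begin{proof}
The maximal ideal of a point of $Z$ is homogeneous. So the fiber of $\omega$ there is a graded vector space of dimension one. Its degree is constant on $Z$, because a homogeneous generator at one point is a generator nearby. After multiplying the $g_i$ by polynomials of degree $0$ that do not vanish at $q$, we may assume $g_i\in J$. For $F=(g_1,\ldots,g_h)$, the map $\theta_F$ has degree $\sum\deg g_i$ and is an isomorphism at $q$. Hence the fiber has degree $-\sum\deg g_i$.
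\end{proof}

\section{Local equations of binomial edge ideals}

In this section we describe $X$ near a point $p$ and introduce the objects of Theorem \ref{A}.

A live vertex is a \emph{boundary vertex} if it is adjacent to an anchor, and an \emph{interior vertex} otherwise. The anchors adjacent to a boundary vertex $u$ are the \emph{anchors of $u$}, and their common slope is the \emph{slope of $u$}. A \emph{cross edge} joins boundary vertices of different slopes. An \emph{interior component} is a component of the subgraph induced on the interior vertices.

After a change of coordinates in $K^2$, the slope of each anchor $\alpha$ is spanned by a vector $(1,\lambda_\alpha)$. We identify the slope with $\lambda_\alpha$. Let $A_p$ be the polynomial ring with a variable $t_\alpha$ for each anchor, a variable $x_u$ for each boundary vertex, and variables $x_w,y_w$ for each interior vertex. Put $f_{\alpha\beta}=t_\beta-t_\alpha$ and $f_{\alpha w}=y_w-t_\alpha x_w$. Let $\aaa_p\subseteq A_p$ be generated by
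\begin{itemize}
\item[(E1)] $x_uf_{\alpha\gamma}$, for each path $\alpha,u,\gamma$ of $G_p$ from an anchor to an anchor or interior vertex;
\item[(E2)] $x_ux_vf_{\alpha\beta}$, for each path $\alpha,u,v,\beta$ of $G_p$ between anchors of equal slope;
\item[(E3)] $x_ux_v$, for each cross edge $uv$;
\item[(E4)] $f_{ww'}$, for each edge between interior vertices.
\end{itemize}

\begin{lemma}\label{lem:local}
An open neighborhood of $p$ in $X$ is the product of a torus with the open subset of $\Spec A_p/\aaa_p$ on which $t_\alpha\ne t_\beta$ whenever $\lambda_\alpha\neq\lambda_\beta$. At $p$ we have $t_\alpha=\lambda_\alpha$, and the other variables of $A_p$ vanish.
\end{lemma}
\begin{proof}
Invert $x_i$ whenever $p_i\ne0$; these are the coordinates of the torus. The edges of a spanning tree of $\alpha$ say that $y_i/x_i$ has a common value $t_\alpha$ for $i\in\alpha$. They imply the other equations inside $\alpha$. Every edge from $\alpha$ to a vertex $u$ outside it then gives $y_u=t_\alpha x_u$.

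Next invert $t_\alpha-t_\beta$ whenever $\lambda_\alpha\ne\lambda_\beta$. For a dead vertex $d$, two edges to anchors of different slopes generate $(x_d,y_d)$, which contains all binomials at $d$. If $u$ and $v$ have a common anchor, then $f_{uv}$ is redundant. Only the edges of $G_p$ remain. Eliminating $y_u$ for each boundary vertex $u$ gives (E1)--(E4).
\end{proof}

\begin{lemma}\label{lem:thin}
Let $H$ be a thin graph in which adjacent anchors have equal slopes. Its edge binomials form a regular sequence at the point $\bar p$ that has the value $(1,\lambda_\alpha)$ at each anchor $\alpha$ and the value $0$ elsewhere.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:components} to $H$, and let $X_T$ be a component through $\bar p$. The set $T$ contains no anchor, so at most $2|T|$ edges meet it. A cycle of $H-T$ would be monochromatic, so $H-T$ is a forest. Therefore
\[
|E(H)|\le \bigl(|V(H)|-|T|-c(T)\bigr)+2|T|=\operatorname{codim}X_T.\qedhere
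\]
\end{proof}

\begin{proposition}\label{prop:ci}
A point $p$ is a c.i.\ point if and only if $G_p$ is thin. In that case $\jg$ is generated at $p$ by a regular sequence consisting of a spanning tree of each anchor, two edges from each dead vertex to anchors, and one edge of $G$ for each edge of $G_p$.
\end{proposition}
\begin{proof}
By the proof of Lemma \ref{lem:local}, we may replace $(G,p)$ by $(G_p,\bar p)$. If $G_p$ is thin, we apply Lemma \ref{lem:thin}.

For the converse, we note that no edge binomial of $G_p$ is redundant at $\bar p$. For an edge $u\alpha$ with $\alpha$ an anchor, make $u$ nonzero with slope $\lambda_\alpha$ and move only the slope of $\alpha$. For an edge $uv$ between live vertices, make $u,v$ nonzero, and give one moving slope to $u$ and its anchors and another to $v$ and its anchors. In each case we obtain a curve through $\bar p$ on which all edge binomials but the chosen one vanish identically.

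At a c.i.\ point the edge binomials of $G_p$ therefore form a regular sequence. Three edges at a live vertex $u$ would lie in $(x_u,y_u)$. The edges of a monochromatic cycle of length $k$ would lie in a determinantal ideal of height $k-1$ that vanishes at $\bar p$. Both are impossible.
\end{proof}

\begin{definition}\label{def:main}
The two ends of a path in (E1) or (E2) are \emph{linked}. An edge $ww'$ between interior vertices is \emph{twisted} if there are anchors $\alpha,\beta$ of different slopes, each linked to both $w$ and $w'$. The graph $\Phi_p$ has the anchors and the interior vertices as vertices. Its edges are the linked pairs and the untwisted edges between interior vertices. We call $p$ \emph{tame} if $\Phi_p$ is thin and the twisted edges are pairwise disjoint.

Let $p$ be tame. Take a variable $z_{\alpha\gamma}$ for each unordered linked pair. Let $\MM_p$ be the set of monomials
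\[
x_uz_{\alpha\gamma},\qquad x_ux_vz_{\alpha\beta},\qquad x_ux_v
\]
corresponding to (E1), (E2) and (E3). Each twisted edge gives a square with vertices $z_{\alpha w},z_{\alpha w'},z_{\beta w'},z_{\beta w}$, in cyclic order. Let $\Pi$ be the join of these squares and of the other variables occurring in $\MM_p$. The complex $\Delta_p$ consists of the faces of $\Pi$ that contain the support of no monomial of $\MM_p$.
\end{definition}

\begin{proposition}\label{prop:model}
Let $p$ be tame. Then $\mathcal O_{X,p}$ is Gorenstein if and only if $\Delta_p$ is a homology sphere over $K$.
\end{proposition}
\begin{proof}
Each variable generates a radical ideal of $K[\Pi]$, and each monomial of $\MM_p$ is a product of variables from different factors of the join. Hence $(\MM_p)$ is radical, and $K[\Pi]/(\MM_p)=K[\Delta_p]$.

No monomial of $\MM_p$ divides another, since in (E2) the vertices $u,v$ have equal slopes and no common anchor. So if a variable $\xi$ divides $\mu\in\MM_p$, then the support of $\mu/\xi$ is a face of $\Delta_p$. A maximal face containing it omits $\xi$. Thus Theorem \ref{thm:toric} applies to $\Delta_p$.

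Let $P$ be the polynomial ring on the vertices of $\Pi$ and on one variable $z_e$ for each untwisted interior edge, localized at the origin. Map $P$ to the localization of $A_p$ at $p$ by $x_u\mapsto x_u$ and $z_e\mapsto f_e$ for $e\in E(\Phi_p)$. By Lemma \ref{lem:thin}, the images of the variables form a regular sequence. So the map is flat, and its closed fiber is a complete intersection. For a twisted edge, the Pl\"ucker relation reads
\[
f_{\alpha w}f_{\beta w'}-f_{\alpha w'}f_{\beta w}=f_{\alpha\beta}f_{ww'},
\]
and $f_{\alpha\beta}$ is a unit. Thus $\aaa_p$ is extended from the ideal generated by $\MM_p$, the relations of the squares, and the variables of the untwisted interior edges. The quotient of $P$ by that ideal is $K[\Delta_p]$, localized at the origin. The Gorenstein property ascends and descends along flat local maps with Gorenstein closed fiber, and the result follows from Lemma \ref{lem:local}.
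\end{proof}

\section{Quasi-Gorenstein points}

In this section we show that good points are tame. We do so by comparing a good point with simpler ones.

\begin{notation}
Let $p$ be good. An \emph{extension} of $p$ is a point $q\in X$ with $q_i=p_i$ whenever $p_i\ne0$. The torus $(K^*)^n$ acts on $X$ by scaling the vectors, and $p$ lies in the orbit closure of $q$. So all extensions of $p$ are good. We use two kinds in particular.
\begin{itemize}
\item A set $Q$ of boundary vertices is \emph{compatible} if it contains no cross edge. Then $p+Q$ gives each $u\in Q$ the vector $(1,\lambda)$, where $\lambda$ is the slope of $u$.
\item The point $p^\lambda$ gives every interior vertex the vector $(1,\lambda)$. It has no interior vertices. Its anchors are the anchors and the interior components of $p$.
\end{itemize}

Now refine the partition of the anchors by slope. The points with the same support as $p$ whose slopes are constant on each block form an irreducible variety containing $p$. So some good point of this variety has different slopes on different blocks. We call it a \emph{perturbation} of $p$. Dead vertices stay dead under extensions and perturbations.

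Finally, $G_p[\lambda]$ is the subgraph of $G_p$ induced on the anchors and boundary vertices of slope $\lambda$. If $q_u=0$, we let $d_q(u)$ be the degree of $u$ in $G_q$ when $u$ is live, and $2$ when $u$ is dead.
\end{notation}

\begin{lemma}\label{lem:inv}
Let $p$ be good.
\begin{enumerate}
\item The number $d_q(u)$ is the same for all c.i.\ points $q$ with $q_u=0$ that are obtained from $p$ by extensions and perturbations.
\item Suppose that $p$ has no interior vertices and that $q=p+Q$ is a c.i.\ point. Then anchors connected in $G_p[\lambda]$ are connected, or merged, in $G_q[\lambda]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Grade $S$ by giving degree $1$ only to $x_u$ and $y_u$. The points in question are connected to $p$ through good points that vanish at $u$. The regular sequence of Proposition \ref{prop:ci} has total degree $d_q(u)$. Apply Proposition \ref{prop:degree}.

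(2) Grade $A_p$ by giving degree $1$ only to the coordinates $t_\alpha-\lambda$ with $\lambda_\alpha=\lambda$. Then $\aaa_p$ is homogeneous. Let $k$ and $k'$ be the numbers of anchors of slope $\lambda$ at $p$ and at $q$, and let $c$ be the number of components of $G_q[\lambda]$.

At $q$, the ideal $\aaa_p$ is generated by a regular sequence with three parts. The first consists of the variables of the vertices that have become dead. The second consists of differences $t_\alpha-t_\beta$ identifying the merged anchors, and $k-k'$ of these have degree $1$. The third consists of the equations (E1)--(E3) of $q$. Since $G_q$ is thin, $k'-c$ of these have degree $1$. The total degree is $k-c$, so $c$ is independent of $Q$ by Proposition \ref{prop:degree}.

Choose a maximal compatible set containing all boundary vertices of slope $\lambda$. The resulting point has no live vertices, so it is a c.i.\ point. For this choice, $c$ is the number of components of $G_p[\lambda]$. Hence no component of $G_p[\lambda]$ splits in $G_q[\lambda]$.
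\end{proof}

\begin{lemma}\label{lem:one}
Let $p$ be good and without interior vertices. If all boundary vertices have the same slope, then $p$ is a c.i.\ point.
\end{lemma}
\begin{proof}
Put $s_\alpha=t_\alpha-\lambda_\alpha$. Each generator (E1), (E2) is a monomial in the $x_u$ times some $s_\alpha-s_\beta$, and there are no other generators. The ring $A_p/\aaa_p$ is bigraded and is quasi-Gorenstein at the origin. So $\aaa_p$ is unmixed, of height $h$ say, and $\omega$ is free on a bihomogeneous element $\eta$.

Let $F$ consist of $h$ of the generators. The $s$-degree of $\theta_F(\eta)$ is independent of $F$. At the point $x=(1,\ldots,1)$, $s=0$, the generators are linear forms up to units. So some $F$ generates $\aaa_p$ there, and by Lemma \ref{lem:theta} the common $s$-degree is zero. Thus every $\theta_F(\eta)$ is a polynomial in $x$ alone. Consequently, \emph{if $F$ generates $\aaa_p$ at a point $(x,s)$ of $V(\aaa_p)$, then it does so at $(x,0)$.}

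Let $H$ be the subgraph of $G_p$ induced on the vertices with exactly one anchor. Let $Q$ be a maximal independent set of $H$, with indicator vector $1_Q$. At $(1_Q,s)$ with $s$ general, $\aaa_p$ equals $(x_u\mid u\notin Q)$. So it is generated there by $h$ of the generators. It follows that $p+Q$ is a c.i.\ point. Therefore $G_{p+Q}$ is a forest whose live vertices have degree at most two. No two anchors merge at $p+Q$. We now vary $Q$.

Let $u$ have at least two anchors. Then it has exactly two, and it has no live neighbor $v$ in $G_p$. Indeed, if $v\in H$, then choosing $Q\ni v$ gives $u$ a third anchor. If $v\notin H$, then $v$ is a third neighbor of $u$ in $G_{p+Q}$.

Let $v,u,v'$ be an induced path of $H$. If $v$ and $v'$ have different anchors, then choosing $Q\supseteq\{v,v'\}$ gives $u$ three anchors. If they have the same anchor, then choosing $Q\ni u$ gives a $4$-cycle in $G_{p+Q}$. So every component $C$ of $H$ is a clique. Near $(1_{Q\setminus C},s)$ with $s$ general, $V(\aaa_p)$ is the product of a smooth variety and the union of $|C|$ coordinate axes. This is quasi-Gorenstein only if $|C|\le2$.

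Thus all live vertices have degree at most two in $G_p$. A cycle of $G_p$ would contract to a cycle of $G_{p+Q}$. So $G_p$ is thin.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p$ be good and without interior vertices. Let $u$ be a boundary vertex of slope $\lambda$ with $r\ge2$ anchors. Then $r=2$. Moreover, among the boundary vertices of slope different from $\lambda$, some maximal compatible set contains no neighbor of $u$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of boundary vertices of slope different from $\lambda$. Choose $Q_1$ maximal among the compatible subsets of $\mathcal B$ containing no neighbor of $u$. Enlarge it to a maximal compatible subset $Q_0$ of $\mathcal B$. At
\[
q_0=p+Q_0\qquad\text{and}\qquad q_1=p+(Q_1\cup\{u\})
\]
all live vertices have slope $\lambda$. Both are c.i.\ points by Lemma \ref{lem:one}. It suffices to show that $u$ is live at $q_0$, so suppose that it is dead there.

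Consider the component of $G_p[\lambda]$ containing $u$. By Lemma \ref{lem:inv}(2), it gives a single component $\Gamma_i$ of $G_{q_i}$, which is a tree. Let $k_i$ be the number of anchors of $\Gamma_i$, and let $U_i$ be its set of live vertices. Then $k_1=k_0-r+1$ and $U_0\subseteq U_1$.

The anchors and $U_0$ induce a connected subgraph of $\Gamma_1$. This is because every edge of $\Gamma_0$ either survives in $\Gamma_1$ or joins two vertices that now have a common anchor. The vertices of $U_1\setminus U_0$ are dead at $q_0$, so they have degree two in $\Gamma_1$ by Lemma \ref{lem:inv}(1). A proper subtree of a tree misses a leaf. Therefore $U_1=U_0$.

Let $e_i$ be the number of edges of $\Gamma_i$ between live vertices. Each such edge of $\Gamma_1$ is an edge of $\Gamma_0$, so $e_1\le e_0$. Since anchors are pairwise nonadjacent,
\[
\sum_{v\in U_0}d_{q_i}(v)=|E(\Gamma_i)|+e_i=k_i+|U_0|-1+e_i .
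\]
The left side is independent of $i$ by Lemma \ref{lem:inv}(1). The right side is smaller for $i=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:forest}
If $p$ is good and has no interior vertices, then $\Phi_p$ is a forest.
\end{lemma}
\begin{proof}
Linked anchors have equal slopes, so we fix a slope $\lambda$. Let $Q$ be a maximal compatible set of boundary vertices of slope different from $\lambda$. By Lemma \ref{lem:one}, $G_{p+Q}$ is a thin forest. It suffices to show that linked anchors $\alpha,\beta$ of slope $\lambda$ are joined in $G_{p+Q}$ by a path with live inner vertices. Such paths for different pairs are internally disjoint, so a cycle of $\Phi_p$ would give a cycle of $G_{p+Q}$.

The inner vertices of a path linking $\alpha$ and $\beta$ have no further anchors. For a path $\alpha,u,\beta$ this is Lemma \ref{lem:two}. For a path $\alpha,u,v,\beta$, apply that lemma at $p+\{v\}$ and at $p+\{u\}$.

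Perturb $p$ to $p'$ by splitting the anchors of slope $\lambda$ into $\{\alpha,\beta\}$ and singletons, and keeping the other blocks. Let $\lambda'$ be the new slope of $\alpha$ and $\beta$. By the previous paragraph, they are connected in $G_{p'}[\lambda']$. Enlarge $Q$ to a maximal compatible set $Q'$ of boundary vertices of $p'$ of slope different from $\lambda'$. By Lemmas \ref{lem:one} and \ref{lem:inv}(2), a path joins $\alpha$ and $\beta$ in $G_{p'+Q'}[\lambda']$. Its inner vertices are live and have no neighbor in $Q$. So it is also a path of $G_{p+Q}$.
\end{proof}

We now allow interior vertices. For an interior component $I$, let $N(I)$ be the set of boundary vertices adjacent to $I$.

\begin{proposition}\label{prop:interior}
Let $p$ be good, and let $I$ be an interior component.
\begin{enumerate}
\item Each vertex of $N(I)$ has exactly one anchor and is adjacent to no other interior component. Let $\alpha_1,\ldots,\alpha_r$ be the distinct anchors that occur.
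\item The graph $I$ is a path $w_1,\ldots,w_m$, and $r\le2$. Each $u\in N(I)$ belongs to a set $\{u_1,\ldots,u_r\}\subseteq N(I)$, where $u_i$ has anchor $\alpha_i$, such that $I\cup\{u_1,\ldots,u_r\}$ induces a path in which each $u_i$ is an end. If $r=1$, all vertices of $N(I)$ are adjacent to the same vertex of $I$.
\item If $r=2$ and $\alpha_1,\alpha_2$ have equal slopes, then no path of $G_p$ from $\alpha_1$ to $\alpha_2$ has all its inner vertices in $N(I)\cup(I\setminus\{w_1\})$.
\item If an anchor is linked to two vertices of $I$, then $I$ is a single twisted edge.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Apply Lemma \ref{lem:two} at $p^\lambda$, where $\lambda$ is the slope of the vertex.

(2) Give the other interior components nonzero vectors, and then perturb so that all anchors have different slopes. Call the result $p'$. Its only interior component is $I$, and by (1) the vertices of $N(I)$ are still live, with the same anchors. Let $\mu_i$ be the slope of $\alpha_i$ at $p'$.

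Let $u\in N(I)$, say with anchor $\alpha_1$. Apply Lemma \ref{lem:two} to $u$ at $(p')^{\mu_1}$. Enlarge the set that it provides to a set $Q$ that is maximal among the compatible sets of boundary vertices of $p'$ outside $N(I)$. Only vertices of slope $\mu_1$ are added, so $u$ is live at $q=p'+Q$. If $N(I)=\emptyset$, take any such maximal $Q$. All live vertices of $q$ lie in $I\cup N(I)$.

The point $q^{\mu_i}=(p')^{\mu_i}+Q$ is a c.i.\ point by Lemma \ref{lem:one}. Its live vertices are the boundary vertices of $q$ with anchor $\alpha_i$, and each is adjacent to the two anchors $\alpha_i$ and $I$. There is at least one of them by Lemma \ref{lem:inv}(2), and at most one by Proposition \ref{prop:ci}. Call it $u_i$.

For $v\in K^2$, let $q(v)$ be the extension of $q$ with the value $v$ on all of $I$. Let $F$ consist of spanning trees of $I$ and of the anchors of $q$, two edges from each dead vertex of $q$ to anchors of different slopes, and, for each $i$, one edge from $u_i$ to $\alpha_i$ and one from $u_i$ to $I$. If $v\neq0$, then $F$ generates $\jg$ at $q(v)$, as in the proof of Lemma \ref{lem:local}. In particular, an edge $u_iu_j$ is redundant, because $u_i$ or $u_j$ is dead at $q(v)$. For general $v$ there are no live vertices, and $|F|$ is the height of $\jg$ at $q(v)$.

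By Proposition \ref{prop:plane}, $q=q(0)$ is a c.i.\ point. So $G_q$ is thin, which gives the first two assertions. If $r=1$ and $m\geq2$, then $d_q$ has the value $2$ at the end of $I$ adjacent to $u$, and the value $1$ at the other end. By Lemma \ref{lem:inv}(1), that end does not depend on $u$.

(3) The point $q$ above has $d_q(w_1)=2$. Let $\lambda$ be the slope of $\alpha_1$ and $\alpha_2$ at $p$. Extend $p$ by giving slope $\lambda$ to all boundary vertices of slope $\lambda$ and to all interior vertices except $w_1$. Then add a maximal compatible set of the remaining live vertices other than $w_1$. At the resulting point $q'$, the only live vertex is $w_1$, and it is a boundary vertex. So $q'$ is a c.i.\ point by Lemma \ref{lem:one}. A path as in (3) would put $N(I)$ and $I\setminus\{w_1\}$ in a single anchor of $q'$, since $w_m$ has a neighbor in $N(I)$. Then $d_{q'}(w_1)=1$, contrary to Lemma \ref{lem:inv}(1).

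(4) By (2), we have $r=2$, and both anchors are linked to both $w_1$ and $w_m$. If $m\ge3$, extend $p'$ by giving slope $\mu_1$ to $I\setminus\{w_2\}$. The new point has no interior vertices, and its anchors $\alpha_1$, $\{w_1\}$ and $\{w_3,\ldots,w_m\}$ are pairwise linked. This contradicts Lemma \ref{lem:forest}. So $m=2$, and by (3) the slopes of $\alpha_1,\alpha_2$ at $p$ differ.
\end{proof}

\begin{theorem}\label{thm:tame}
Every good point is tame.
\end{theorem}
\begin{proof}
Let $p$ be good. By Proposition \ref{prop:interior}, there are two possibilities for an interior component. It may be a twisted edge whose ends are linked to exactly two anchors. Otherwise it is a path with at most two links, both at ends; if there are two, they join $w_1$ and $w_m$ to different anchors. So twisted edges are disjoint, and interior vertices have degree at most two in $\Phi_p$.

Suppose that $\Phi_p$ has a monochromatic cycle. It contains an anchor, of slope $\lambda$ say. It avoids the ends of twisted edges, whose two neighbors have different slopes. By Proposition \ref{prop:interior}(3), no edge of $G_p[\lambda]$ joins two vertices of the same set $N(I)$. So no such edge is deleted at $p^\lambda$, and all links on the cycle survive there. Contracting the interior components now gives a cycle of $\Phi_{p^\lambda}$. This contradicts Lemma \ref{lem:forest}.
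\end{proof}

\section{The Gorenstein locus}

This section contains the proofs of the three theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{A}]
Combine Theorem \ref{thm:tame} and Proposition \ref{prop:model}.
\end{proof}

\begin{example}\label{ex:flag}
Let $H$ be a graph without isolated vertices. Form $G$ by attaching a leaf to each vertex of $H$, and let $\pp=(x_i,y_i\mid i\in V(H))$. The leaves are anchors of distinct slopes, $\Phi_p$ has no edges, and $\Delta_p$ is the independence complex of $H$. Every flag complex that is not a cone arises in this way. For a flag triangulation of $\mathbb{RP}^3$, the ring $R_\pp$ is Gorenstein if and only if $\operatorname{char}K\ne2$.
\end{example}

For Theorem \ref{B} we need some facts about cut sets. The last one is a variant of the fact that $(S_2)$ implies accessibility \cite{LMRR}.

\begin{lemma}\label{lem:cut}
Let $R$ be Cohen--Macaulay, and let $T$ be a cut set.
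\begin{enumerate}
\item If $\mathcal S$ is a nonempty set of components of $G-T$, then at most $|\mathcal S|-1$ vertices $s\in T$ have $N_T(s)\subseteq\mathcal S$.
\item Equality holds in (1) if $\mathcal S=N_T(t)$ for some $t\in T$.
\item If $t,t'\in T$ are distinct, then $N_T(t)\ne N_T(t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\jg$ is unmixed, Theorem \ref{thm:components} gives $c(Z)\le|Z|+c(\emptyset)$ for all $Z\subseteq[n]$, with equality for cut sets. Let $Z$ be obtained from $T$ by removing the vertices counted in (1). Only components in $\mathcal S$ merge, so $c(Z)\ge c(T)-|\mathcal S|+1$. This gives (1). If $\mathcal S=N_T(t)$, then they merge into one component and $Z$ is a cut set. This gives (2).

For (3), take a counterexample with $|T|$ minimal, and put $\mathcal S=N_T(t)=N_T(t')$. By (1), $|\mathcal S|\geq3$. Let $p\in X_T$ vanish exactly on $T$, with a common slope on the components in $\mathcal S$ and no other equal slopes. Its live vertices are the $s\in T$ with $N_T(s)\subseteq\mathcal S$.

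Since $t$ can be made nonzero, $X_T$ is not the only component of $X$ through $p$. On any other such component, some live vertex $s$ is generically nonzero, so the members of $N_T(s)$ have equal slopes. Near $p$, that component meets $X_T$ in codimension at least $|N_T(s)|-1$. A Cohen--Macaulay local ring is connected in codimension one \cite{H}. Hence some live vertex $s$ has $|N_T(s)|=2$. By (1), $T\setminus\{s\}$ is a cut set. In it, $t$ and $t'$ are still adjacent to the same components, which contradicts minimality.
\end{proof}

\begin{proposition}\label{prop:CM}
If $R$ is Cohen--Macaulay, then every good point without interior vertices is a c.i.\ point.
\end{proposition}
\begin{proof}
Choose a counterexample $p$ with the fewest live vertices. Subject to this, minimize the number of anchors minus the number of slopes. Since $\Phi_p$ is a forest, the $f_{\alpha\beta}$ for linked pairs are part of a coordinate system centered at $p$. So $A_p/\aaa_p$ is a polynomial ring over the Stanley--Reisner ring $K[\Delta_p]$. Every live vertex $u$ occurs in $\MM_p$, since otherwise $p+\{u\}$ is a smaller counterexample.

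Take a general point on the coordinate axis of a vertex of $\Delta_p$. It is good and has no interior vertices. It has fewer live vertices than $p$, or the same live vertices and anchors and more slopes. So it is a c.i.\ point, and thus the link of every vertex of $\Delta_p$ is a complete intersection. If $\dim\Delta_p\ge2$, then $\Delta_p$ is connected by $(S_2)$, and Theorem \ref{thm:TY} contradicts the choice of $p$. Hence $\dim K[\Delta_p]\le2$, so this ring is Gorenstein and $\Delta_p$ is a homology sphere. Since it is not a complete intersection, $\Delta_p$ is a $k$-gon with $k\ge5$. The set $\MM_p$ consists of the products of two nonconsecutive vertices.

Let $Z$ be the zero set of $p$. We distinguish three cases.

\emph{Case 1: some $z=z_{\alpha\beta}$ is a vertex.} The $k-3$ vertices not consecutive to $z$ are variables $x_u$ with $u$ adjacent to $\alpha$ and $\beta$. These $u$ have equal slopes, so their variables are pairwise consecutive. Hence $k=5$. By Lemma \ref{lem:two},
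\[
\MM_p=\{zx_u,\ x_ux_a,\ x_ax_b,\ x_bx_{u'},\ x_{u'}z\}
\]
for boundary vertices $u,a,b,u'$. Remove $a$ and $b$ from $Z$. Then $u$ and $u'$ are adjacent to the same three components of the complement: $\alpha$, $\beta$, and the component containing $a$ and $b$.

Now remove, one at a time, any dead vertex that is adjacent to only one component. That component contains two anchors of $p$, so it contains one of the removed live vertices and is already adjacent to $u$ and $u'$. We end with a cut set that violates Lemma \ref{lem:cut}(3).

In the remaining cases the vertices of $\Delta_p$ are $x_{u_1},\ldots,x_{u_k}$, in cyclic order. Each $u_i$ has a single anchor $\alpha_i$. Nonconsecutive $u_i$ are joined by cross edges, and consecutive ones are not adjacent in $G_p$.

\emph{Case 2: two of the $\alpha_i$ coincide.} They are consecutive, say $\alpha_1=\alpha_2$, and no other $\alpha_j$ equals $\alpha_1$. Remove $u_3,\ldots,u_k$ from $Z$. The vertices $u_4,\ldots,u_{k-1}$ are adjacent to both $u_1$ and $u_2$, and $u_1,u_3,u_k,u_2$ is a path. So $u_1$ and $u_2$ are each adjacent exactly to $\alpha_1$ and to the components containing a removed vertex. We conclude as in Case 1.

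\emph{Case 3: the $\alpha_i$ are distinct.} Each $T_i=Z\setminus\{u_i,u_{i+1}\}$ is a cut set, and the components of $G-T_i$ correspond to the anchors. With indices modulo $k$,
\[
N_{T_i}(u_{i+3})=\{\alpha_i,\alpha_{i+1},\alpha_{i+3}\}.
\]
By Lemma \ref{lem:cut}(2), another vertex $d_i\in T_i$ is adjacent only to components in this triple. It is not any $u_j$, because $u_j$ is adjacent to $\alpha_j$. So $d_i$ is dead, and all anchors adjacent to it lie in the triple. No anchor lies in all $k$ triples, so at least two of the $d_i$ are distinct. Together with $u_3,\ldots,u_k$, they give $k$ vertices $s\in T_1$ with $N_{T_1}(s)\subseteq\{\alpha_1,\ldots,\alpha_k\}$. This contradicts Lemma \ref{lem:cut}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{prop:ci}, only (1)$\Rightarrow$(4) remains. Let $p$ be good. If there are no anchors, then $G_p=\Phi_p$ is thin by Theorem \ref{thm:tame}. Otherwise, consider the extensions that give each interior component one of the slopes of $p$. They are c.i.\ points. Under the first hypothesis this is Proposition \ref{prop:CM}. Under the second, $p$ has only one slope and Lemma \ref{lem:one} applies.

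Let $I$ be an interior component. Two vertices of $N(I)$ with the same anchor, of slope $\lambda$, would give a monochromatic $4$-cycle at $p^\lambda$. By Proposition \ref{prop:interior}(2), the set $I\cup N(I)$ therefore induces a path, and the vertices of $N(I)$ are ends of it. Suppose that $v\in N(I)$ is adjacent in $G_p$ to a boundary vertex $u\notin N(I)$. Give $I$ the slope of $v$, and give the other interior components the slope of $u$. Then $v$ is live of degree at least three, which is impossible. So all vertices of $I\cup N(I)$ have degree at most two in $G_p$.

Each remaining live vertex has the same neighbors in $G_p$ and in $G_{p^\lambda}$, so it also has degree at most two. Finally, a monochromatic cycle of $G_p$ contains an anchor, of slope $\lambda$ say, and contracts to a monochromatic cycle of $G_{p^\lambda}$. Hence $G_p$ is thin.
\end{proof}

\begin{example}\label{ex:unmixed}
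Let $G$ have the edges $12,23,34,14,15,45,16,46,27,38$. Its cut sets are
\[
\emptyset,\ \{2\},\ \{3\},\ \{2,3\},\ \{1,3\},\ \{1,4\},\ \{2,4\},\ \{1,2,4\},\ \{1,3,4\}.
\]
Each has $c(T)=|T|+1$, so $\jg$ is unmixed. Let $p$ vanish exactly on $\{1,2,3,4\}$. Give $5$ and $6$ a common slope, and give $7$ and $8$ two further distinct slopes. Then $p$ is tame, and
\[
\MM_p=\{z_{56}x_1,\ x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4z_{56}\}.
\]
So $\Delta_p$ is a pentagon, and $\mathcal O_{X,p}$ is Gorenstein. It is not a complete intersection, since $G_p$ is not thin.
\end{example}

We finish with the global statements. The converses for complete graphs are known results on determinantal rings \cite{FHST,T}. The argument for (4) is in the spirit of Higashitani's results on the last entry of the $h$-vector of an almost Gorenstein domain \cite{Hi}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $K$ be arbitrary. Paths give complete intersections, which have all four properties. For the complete graph with $n\geq2$, the ring $R$ is a domain that is regular away from $\mm$. The trace of its canonical module is $\mm^{n-2}$ \cite{FHST}, so it is nearly Gorenstein exactly when $n\le3$. Its $h$-vector is $(1,n-1)$. Hence the cokernel of a nonzero map $R\to\omega(-a)$ of degree zero has Hilbert series $(n-2)/(1-t)^n$, and $R$ is almost Gorenstein.

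For the remaining implications we may extend $K$ to its algebraic closure.

(1) This is Theorem \ref{B} for $\pp=\mm$.

(2) Let $p$ be supported on a single vertex $v$. Then $G_p$ is $G$ without the edges between neighbors of $v$. By Theorem \ref{B}, it is a forest in which only $v$ can have degree greater than two. If $G$ has no triangle, then $G_p=G$ for every $v$, so $G$ is a path.

Otherwise, let $C$ be a maximal clique with at least three vertices. If $G$ is not complete, some $v\notin C$ has a neighbor $b\in C$ and a non-neighbor $c\in C$. If $b$ is its only neighbor in $C$, then $G_p$ contains the clique $C$. If $b'$ is another one, then $G_p$ contains the cycle $v,b,c,b'$. Both are impossible.

(3) A nearly Gorenstein ring satisfies the condition in (2), and complete graphs were treated above.

(4) Let $R$ be almost Gorenstein, and suppose that $G$ is not complete. Put $d=\dim R=n+1$. The regularity of $R$ is at least the length of any induced path \cite[Theorem 1.1]{MM}. So $a+d=\reg R\ge2$. Take a sequence $0\to R\to\omega(-a)\to C\to0$ as in the definition. By (1) we may assume $C\neq0$. Let $W=\omega_{-a}$, and let $\varphi\in W$ be the image of $1$.

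Let $P\subseteq R$ be the polynomial subring generated by a linear system of parameters of $C$. Then $C$ is free over $P$, of rank equal to its multiplicity. Since this is also its number of generators over $R$, we get $\mm C=P_+C$. As $C$ vanishes in negative degrees, $R_1C_0=P_1C_0$. Hence $C'=RC_0=PC_0$ is free over $P$, with a basis in degree $0$. Therefore
\[
\Ext^1_R(C',\omega)\cong\operatorname{Hom}_P\bigl(C',P(1-d)\bigr)
\]
vanishes in degrees less than $d-1$, and in particular in degree $-a$.

Apply $\operatorname{Hom}_R(-,\omega)$ to $0\to R\varphi\to RW\to C'\to0$, where $RW\subseteq\omega(-a)$. For each $\psi\in W$, the map $\varphi\mapsto\psi$ extends to a homogeneous map $\rho\colon RW\to\omega$, and $\rho(W)\subseteq W$. At the generic point of $X_\emptyset$, the element $\varphi$ generates $\omega$, and $\rho$ is multiplication by the rational function $\psi/\varphi$. This function is a root of the characteristic polynomial of $\rho|_W$, so it is constant.

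Let $F$ be the sequence of the $n-1$ binomials of a spanning tree of $G$. It generates $\jg$ at the generic point of $X_\emptyset$. By Lemma \ref{lem:theta} and the previous paragraph, the restriction of $\theta_F(W)$ to $X_\emptyset$ is spanned by one nonzero function $g$. The group $\SL_2(K)$ fixes every $f_{ij}$, so $\theta_F$ is equivariant and the line $Kg$ is stable. The group has no nontrivial characters, so $g$ is invariant. Every orbit in $X_\emptyset$ has the origin in its closure, so $g$ is a nonzero constant. Thus $\theta_F$ is surjective at the origin. By Lemma \ref{lem:theta}, the origin is a c.i.\ point, and $G$ is a path by Proposition \ref{prop:ci}.
\end{proof}

\end{document}
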